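\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{TheoIntro}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\se}{\mathsf{e}}
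\newcommand{\ff}{\mathsf{f}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\su}{\mathsf{u}}

\title{Irreducible representations of reflection equation algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible bounded $*$-representations of the twisted reflection equation algebra, for $0<q<1$, every Dynkin type and every twisting datum, the degenerate ones included. A representation is determined by its shape and its central $*$-character, and we list the pairs that occur. For $GL(N,\C)$ this is a theorem of Moore.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main result}

Let $0<q<1$, and let $U$ be a simply connected compact semisimple Lie group with Dynkin diagram $I$. Let $V_\lambda$, $\lambda\in P^+$, be the irreducible unitary $U_q(\mathfrak u)$-modules, and let $R$ be the universal $R$-matrix. A \emph{twisting datum} consists of an automorphism $\tau$ of $I$ with $\tau^2=\id$ and a $\tau$-invariant function $\epsilon:I\to\R$. We also write $\tau$ for the induced maps on weights, on $U$, on $U_q(\mathfrak u)$ and from $V_\lambda$ to $V_{\tau\lambda}$. Put $R_\tau=(\id\otimes\tau)R$, and $\epsilon^\beta=\prod\epsilon_i^{n_i}$ for $\beta=\sum n_i\alpha_i$.

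\begin{Def*}[\cite{DCM20}]
The \emph{twisted reflection equation algebra} $A$ is the $*$-algebra generated by the entries $Z(\xi,\eta)$ of matrices $Z_\lambda\in\End(V_\lambda)\otimes A$, subject to $Z_0=1$, $Z(\xi,\eta)^*=Z(\tau\eta,\tau\xi)$ and
\begin{equation}\label{prod}
Z_{\lambda,1}R_\tau Z_{\mu,2}\,\iota=\epsilon^{\lambda+\mu-\kappa}R\,\iota\, Z_\kappa\qquad\text{for all intertwiners }\iota:V_\kappa\to V_\lambda\otimes V_\mu .
\end{equation}
\end{Def*}

This is the algebra called $\mathcal O_q(Z_\nu)$ in \cite{DCM20,DC20}. After rescaling the $Z_\lambda$ we may assume that $\epsilon_i\in\{0,\pm1\}$. A \emph{representation} is a unital $*$-representation by bounded operators on a Hilbert space.

For $U=SU(N)$, $\tau=\id$ and $\epsilon=(1,\dots,1,d)$, the algebra $A$ is the quotient of the usual reflection equation algebra $\mathcal O_q(H(N))$ in which the quantum determinant equals $d$. De Commer and Moore found the central $*$-characters of $\mathcal O_q(H(N))$ \cite{DCMo24a} and attached a shape to each irreducible representation \cite{DCMo24b}. Moore \cite{Mo25} proved that these two invariants give a classification. His proof uses identities between quantum minors and the list of one-dimensional representations.

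For other data, quotients of $A$ quantize the flag manifolds and compact symmetric spaces of $U$ \cite{DCM20}. The irreducible representations are known for $U$ itself \cite{LS91} and for flag manifolds \cite{SD99,NT12}. For general data, De Commer \cite{DC20} determined the von Neumann algebras of the quantum $U$-orbits, which only involve the generic representations. The problem of finding the unitarizable highest weights was posed in \cite{DC13}. It was solved there for $\tau=\id$ when $\epsilon$ is non-negative or of Hermitian type, and in \cite{DC20} in twisted rank two. Here we solve this problem, and the classification problem, for all data.

The first invariant of a factor representation is its \emph{central $*$-character} $s$. This is the family of values of the central elements
\[
z_\lambda=\Tr(K_{2\rho}\tau Z_\lambda),\qquad \lambda=\tau\lambda .
\]

The second invariant is classical. Call a $\tau$-stable set $J\subseteq I$ \emph{admissible} if $\epsilon$ has a zero on every connected component of $I\setminus J$. Let $L$ be the set of $i\in J$ with $\epsilon_i\ne0$ and with no neighbour outside $J$. Let $P_J$ be the lattice spanned by the fundamental weights $\varpi_j$, $j\in J$, and let $Q_L\subseteq P_J$ be the root lattice of $L$. Define an operator $e_J$ on each irreducible $U$-module $V_\lambda$ as follows. It acts by $\epsilon^{\lambda-\nu}$ on the weight space $V_\lambda[\nu]$ if $\lambda\in P_J^+$ and $\nu\in\lambda-Q_L$, and by zero otherwise. These are essentially the idempotents of Vinberg's monoid \cite{Vin95}.

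\begin{Def*}
A \emph{shape} is a family $S=ne_Jn'$, where $J$ is admissible and $n,n'$ lie in the normaliser of the maximal torus $T\subseteq U$. It is \emph{self-adjoint} if $S_\lambda^*=\tau S_{\tau\lambda}\tau$ for all $\lambda$. Its \emph{signature} is its orbit under $S\cdot k=\tau(k)^*Sk$, $k\in U$.
\end{Def*}

In the type $A$ case above, these are the shape matrices and signatures of \cite{DCMo24b,Mo25}. The shape of a representation is defined in Definition \ref{DefShape}.

A \emph{big cell shape} is a self-adjoint shape $te_J$ with $t\in T$. It is given by the character $u(\lambda)=t^\lambda$ of $P_J$. Put $\bar\mu=\frac12(\mu+\tau\mu)$. The vectors $\bar\beta$, for $\beta\in W_L^\tau\{\alpha_i\mid i\in L\}$, form a reduced root system $\Sigma$ with Weyl group $W_L^\tau$. Let $\Sigma_c$ consist of those $\bar\beta$ with $\tau\beta\neq\beta$ or $\epsilon^\beta u(\beta)=1$. We call $\Lambda\in(P_J\otimes\R)^\tau$ \emph{$u$-adapted} if
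\[
(\Lambda,\beta^\vee)\in\Z_{>0}\qquad\text{for all positive }\beta\in\Sigma_c .
\]
Finally, put $s_{u,\Lambda}(z_\lambda)=0$ for $\lambda\notin P_J^+$, and for $\lambda\in P_J^+$ put
\begin{equation}\label{HC}
s_{u,\Lambda}(z_\lambda)=\sum_{\nu=\tau\nu\in\lambda-Q_L}\Tr(\tau|V_\lambda[\nu])\,\epsilon^{\lambda-\nu}u(\nu)q^{-2(\Lambda,\nu)} .
\end{equation}

\begin{TheoIntro}\label{Main}
Every factor representation of $A$ is a multiple of an irreducible one. The irreducible representations are classified, up to equivalence, by the pairs
\[
(S,s),
\]
where $S$ is a self-adjoint shape and $s$ is a central $*$-character compatible with the signature of $S$.

Explicitly, the signature of $S$ contains a big cell shape $u$. For any such $u$, the compatible central $*$-characters are the $s_{u,\Lambda}$ with $\Lambda$ $u$-adapted, and these are pairwise distinct.
\end{TheoIntro}

Thus $\Lambda$, after a shift by half the sum of the positive roots in $\Sigma_c$, runs through all dominant integral weights of $\Sigma_c$. For example, take type $G_2$ with $\epsilon=(1,1)$ and $u\ne1$. Then $\Sigma_c$ has type $A_1\times A_1$, and $\Lambda$ is an arbitrary pair of positive integers. In type $A$ we recover the main theorem of \cite{Mo25}, which we do not use.

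Several ideas are borrowed. Reduction to rank one is the method of \cite{LS91,DC20,Mo25}, and our moves on shapes imitate those of Richardson and Springer \cite{RS90}. Signature characters go back to Vogan \cite{Vog84}. The symmetry of traces in Proposition \ref{noncompact} is of the kind studied in \cite{EV02}.

The paper is organised as follows. Section \ref{S1} defines the shape of a representation. Section \ref{S2} treats the coactions and the big cell representations, and Section \ref{S3} determines their highest weights. Section \ref{S4} uses the $SU_q(2)$ coactions to raise a shape towards a big cell shape, and Section \ref{S5} reverses this process. Section \ref{S6} completes the proof.

We close with some notation. As in \cite{DCM20}, $\Delta E_i=E_i\otimes1+K_i\otimes E_i$, $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$ and $E_i^*=F_iK_i$. The antipode is $\sS$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. We have $R^*=R_{21}$ and
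\[
R=\widetilde R\,q^{-(\wt,\wt)},\qquad \widetilde R=1+\sum_i(q_i^{-1}-q_i)E_i\otimes F_i+\cdots\in U_q(\mathfrak n^+)\hat\otimes U_q(\mathfrak n^-).
\]
Weights are ordered by dominance. In $Z(\xi,\eta)$ we call $\xi$ the \emph{row} and $\eta$ the \emph{column}.

The extremal unit vector $v_{w\lambda}$ is a positive multiple of $F_{i_1}^{n_1}\cdots F_{i_k}^{n_k}v_\lambda$, taken along any reduced word for $w$. For $q=1$ it equals $\dot wv_\lambda$, where $\dot w$ is the Tits lift. The \emph{$i$-string} through an extremal vector is the $U_{q_i}(\mathfrak{sl}_2)$-module it generates.

The operator $R_{21}R$ acts by $q^{-2(\lambda,\mu)}$ on the \emph{Cartan component} $V_{\lambda+\mu}\subseteq V_\lambda\otimes V_\mu$. A non-zero pure tensor has a non-zero Cartan component, because $\mathcal O_q(U)$ is a domain \cite[9.1.9]{Jos95}. The symbol $\doteq$ means equality up to a positive scalar.

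\section{Shapes and leading entries}\label{S1}

\begin{Lem}\label{adm}
Let $J$ be admissible and $V_\kappa\subseteq V_\lambda\otimes V_\mu$. If $\kappa\in P_J^+$ and $\epsilon^{\lambda+\mu-\kappa}\neq0$, then $\lambda,\mu\in P_J^+$ and $\lambda+\mu-\kappa\in Q_L$.
\end{Lem}
\begin{proof}
Let $C$ be the support of $\beta=\lambda+\mu-\kappa$. For $j\notin J$ we have $(\beta,\alpha_j)=(\lambda+\mu,\alpha_j)\geq0$, so $j\in C$ whenever $j$ is adjacent to $C$. Hence $C\setminus J$ is a union of components of $I\setminus J$, and so is empty. Then no $j\notin J$ is adjacent to $C$, and both claims follow.
\end{proof}

It follows that $e_J$, and therefore every shape, satisfies \eqref{prod} with $q=1$.

For $i\in L$ or $i\notin J$ we have $e_J\dot s_i\in\dot s_iTe_J$. So a shape can be written as $S=\dot xte_J\dot y^{-1}$, with $y$ minimal in $yW_LW_{I\setminus J}$. Then
\[
S_\lambda v_{y\lambda}=u(\lambda)v_{x\lambda},\qquad\lambda\in P_J^+,
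\]
for a unitary character $u$ of $P_J$. The data $(J,x,y,u)$ determine $S$, where $x$ and $y$ are read modulo $W_{I\setminus J}$. The only constraint is that $y\alpha_k>0$ for $k\in L$. The \emph{height} of $S$ is the height of $2\rho_J-x\rho_J-y\rho_J$, where $\rho_J=\sum_{j\in J}\varpi_j$.

By \eqref{prod}, $R^{-1}Z_1R_\tau Z_2$ commutes with the braiding. This gives the reflection equation
\begin{equation}\label{RE}
R_{21}Z_1R_\tau Z_2=Z_2R_{\tau,21}Z_1R .
\end{equation}
In a matrix entry of \eqref{RE}, each of the four $R$-matrices can only raise the row or the column of $Z_1$.

Fix a representation $\pi$, which we omit from the notation. A \emph{corner} of $Z_\lambda$ is a pair $(\mu,\nu)$ that is maximal, in the product order, among the pairs $(\wt\xi,\wt\eta)$ with $Z(\xi,\eta)\ne0$. Put $\deg Z(\xi,\eta)=\tau\wt\xi-\wt\eta$.

\begin{Lem}\label{corner}
Let $a\neq0$ be an entry at a corner $(\mu,\nu)$.
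\begin{enumerate}
\item For every entry $b$ we have $ab=q^{(\tau\mu+\nu,\deg b)}ba$, and the same holds for $a^*$.
\item We have $|\mu|=|\nu|$. The operator $a$ is normal, and its polar part is central in $\pi(A)''$.
\item If $a'$ is an entry at a corner $(\mu',\nu')$ of some $Z_{\lambda'}$ and $aa'\neq0$, then $aa'=a'a$, $(\mu,\mu')=(\nu,\nu')$ and $(\tau\mu,\nu')=(\nu,\tau\mu')$.
\end{enumerate}
\end{Lem}
\begin{proof}
With $a$ in the first leg, only the Cartan parts of the $R$-matrices contribute to \eqref{RE}. This gives (1) for $a$, and taking adjoints gives it for $a^*$. In particular $aa^*=q^{|\nu|^2-|\mu|^2}a^*a$, so $|\mu|=|\nu|$ by comparing norms. Functional calculus shows that (1) holds for $|a|$, which proves (2).

In (3) we get $|a||a'|=q^k|a'||a|\neq0$ with $k=(\tau\mu+\nu,\tau\mu'-\nu')$. Taking adjoints gives $k=0$. Likewise $(\tau\mu'+\nu',\tau\mu-\nu)=0$. Now add and subtract these two equations.
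\end{proof}

We will often use the following component of \eqref{prod}. Let $k\in I$, $\varpi=\varpi_k$, $\kappa=2\varpi-\alpha_k$, $\eta_0=v_\varpi$ and $\eta_1=v_{s_k\varpi}$. Define $\iota:V_\kappa\to V_\varpi\otimes V_\varpi$ by $\iota v_\kappa=\eta_0\otimes\eta_1-q_k\eta_1\otimes\eta_0$. For $w\in W$, the weight space of $V_\varpi\otimes V_\varpi$ at $w\kappa$ is two-dimensional, so
\begin{equation}\label{wedge}
R\iota v_{w\kappa}=c_1\,v_{w\varpi}\otimes v_{ws_k\varpi}+c_2\,v_{ws_k\varpi}\otimes v_{w\varpi}.
\end{equation}
The real numbers $c_1,c_2$ depend continuously on $q\in(0,1]$. They never vanish, since \eqref{wedge} has no Cartan component for $\Delta^{\mathrm{op}}$. Hence their signs do not depend on $q$.

\begin{Prop}\label{lead}
Suppose that $Z_{\varpi_j}=0$ for $j\notin J$. Suppose that for each $j\in J$ the matrix $Z_{\varpi_j}$ has an injective entry at a corner $(\mu_j,\nu_j)$, where $\nu_j$ is maximal among the weights of the non-zero columns.

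Then $J$ is admissible, and $Z_\lambda=0$ for $\lambda\notin P_J^+$. There are $x,y\in W$, with $y\alpha_k>0$ for $k\in L$, such that for all $\lambda,\mu\in P_J^+$:
\begin{enumerate}
\item the non-zero columns of $Z_\lambda$ have weight $\leq y\lambda$;
\item the non-zero entries in the column $v_{y\lambda}$ have row weight $\leq x\lambda$;
\item $a_\lambda=Z(v_{x\lambda},v_{y\lambda})$ is injective, and $a_\lambda a_\mu\doteq a_{\lambda+\mu}$.
\end{enumerate}
\end{Prop}
\begin{proof}
If $(\mu',\nu_j)$ is a corner of $Z_{\varpi_j}$, Lemma \ref{corner} gives $(\mu_j,\mu')=|\nu_j|^2=|\mu_j|^2=|\mu'|^2$. So $\mu'=\mu_j$.

Let $\nu'$ be a maximal column weight of $Z_{\varpi_k}$, and let $(\mu',\nu')$ be a corner. Choose columns $\eta,\eta'$ containing the injective entry at $(\mu_j,\nu_j)$ and a non-zero entry at $(\mu',\nu')$. Put
\[
\Xi=Z_1R_\tau Z_2(\eta\otimes\eta'),\qquad \Xi'=Z_2R_{\tau,21}Z_1(\eta\otimes\eta').
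\]
Raising $\eta$ or $\eta'$ gives a zero column. So \eqref{RE} and its flip yield $R_{21}\Xi=q^{-(\nu_j,\nu')}\Xi'$ and $R\Xi'=q^{-(\nu_j,\nu')}\Xi$.

The component of $\Xi$ of weight $\mu_j+\mu'$ is a positive multiple of $\sum\xi\otimes\xi'\otimes Z(\xi,\eta)Z(\xi',\eta')$, summed over orthonormal bases of the two weight spaces. By Lemma \ref{corner} these entries generate a commutative C$^*$-algebra. Applying a suitable character, we obtain a non-zero pure tensor on which $RR_{21}$ acts by $q^{-2(\nu_j,\nu')}$. Its Cartan component is non-zero, so
\[
(\nu_j,\nu')=(\varpi_j,\varpi_k).
\]

Taking $k=j$ shows that $\nu_j$ is extremal and is the only maximal column weight. Moreover $\sum\nu_j$ is a weight of $\bigotimes V_{\varpi_j}$ of length $|\rho_J|$, so it equals some $y\rho_J$. As $y^{-1}\nu_j\leq\varpi_j$ for each $j$, we get $\nu_j=y\varpi_j$. Since $(\mu_j,\mu_k)=(\nu_j,\nu_k)$, we get $\mu_j=x\varpi_j$ in the same way. The Cartan component of \eqref{prod} now gives (1)--(3), and $Z_\lambda=0$ for $\lambda\notin P_J^+$.

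Suppose that $\epsilon$ has no zero on a component $C$ of $I\setminus J$. Choose $j,j'\in C$ whose fundamental modules for the diagram $C$ are dual. Then $V_{\varpi_j}\otimes V_{\varpi_{j'}}$ contains some $V_\kappa$ with $\kappa\in P_J^+$ and $\varpi_j+\varpi_{j'}-\kappa\in Q_C$. So \eqref{prod} gives $Z_\kappa=0$, a contradiction.

Finally, suppose that $k\in L$ and $y\alpha_k<0$, and use the notation of \eqref{wedge}. Then $ys_k\varpi>y\varpi$, so $Z_1R_\tau Z_2$ kills $\iota v_{y\kappa}$. This contradicts $\epsilon_ka_\kappa\neq0$.
\end{proof}

\begin{Def}\label{DefShape}
A representation \emph{has shape} $S=(J,x,y,u)$ if it is as in Proposition \ref{lead} and $\overline{u(\lambda)}a_\lambda\geq0$ for all $\lambda\in P_J^+$.
\end{Def}

By Lemma \ref{corner}(2), every factor representation has a shape, which is clearly unique.

\begin{Lem}\label{second}
Let $\pi$ have a shape $S$ with $y=1$. Let $k\in J$, and use the notation of \eqref{wedge}. Then the non-zero entries in the column $\eta_1$ have row weight $\leq x\varpi$, unless $k\in L$ and $x\alpha_k<0$. In that case they have row weight $\leq xs_k\varpi$, and $b=Z(v_{xs_k\varpi},\eta_1)$ is an injective corner entry with phase $\langle v_{xs_k\varpi},S_\varpi\eta_1\rangle$.
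\end{Lem}
\begin{proof}
Let $\wt\xi\not\leq x\varpi$. Evaluate \eqref{prod} in the row $v_{x\varpi}\otimes\xi$ and the column $\iota v_\kappa$. The term $\eta_1\otimes\eta_0$ does not contribute, so
\[
a_\varpi Z(\xi,\eta_1)\doteq\epsilon_k\langle v_{x\varpi}\otimes\xi,R\iota Z_\kappa v_\kappa\rangle .
\]
The right side vanishes unless $k\in L$ and $x\varpi+\wt\xi\leq x\kappa$. The last inequality says that $\wt\xi\leq xs_k\varpi$, and it forces $x\alpha_k<0$. For $\xi=v_{xs_k\varpi}$ we get $a_\varpi b\doteq\epsilon_kc_1a_\kappa$. The same identity holds for $S$ at $q=1$, and the sign of $c_1$ is the same.
\end{proof}

\section{The coactions and big cell representations}\label{S2}

We recall two ways of producing representations \cite{DCM20}. Both have the form $Z\mapsto(X^\tau)^*ZX$, where $X^\tau_\lambda=\tau X_{\tau\lambda}\tau$.

First, let $X$ be the unitary corepresentation matrix of $\mathcal O_q(U)$. This gives a coaction $\alpha:A\to A\otimes\mathcal O_q(U)$. For any operator matrix $B$, the orthogonality relations give
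\begin{equation}\label{trace}
\Tr(K_{2\rho}X^*BX)=\Tr(K_{2\rho}B)\otimes1 .
\end{equation}
Hence $z_\lambda$ and $\Tr(K_{2\rho}Z_\lambda^*Z_\lambda)$ are invariant.

Equation \eqref{RE} can be written as $Z_1(R_\tau Z_2R^{-1})=(R_{21}^{-1}Z_2R_{\tau,21})Z_1$. Equivalently,
\begin{equation}\label{braided}
Z_\lambda\,(\id\otimes\varrho_1)\alpha(b)=(\id\otimes\varrho_2)\alpha(b)\,Z_\lambda,\qquad b\in A,
\end{equation}
where $\varrho_1,\varrho_2:\mathcal O_q(U)\to\End(V_\lambda)$ are the homomorphisms defined by $R^{-1}$ and $R_{\tau,21}$. In particular, invariant elements are central.

Secondly, let $Y$ be a finite-dimensional unitary $U_q(\mathfrak u)$-module, and let $X=R$ with its second leg in $Y$. This makes $\mcH\otimes Y$ an $A$-module for every $A$-module $\mcH$, and invariant Hermitian forms are preserved. Now \eqref{RE} says that $Z_\lambda:\mcH\otimes V_\lambda\to\mcH\otimes V_\lambda^\tau$ is $A$-linear, where $V_\lambda^\tau$ is $V_\lambda$ twisted by $\tau$. Composing with an evaluation map gives the following.

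\begin{Lem}\label{action}
For every finite set of $\lambda$ there are a module $Y$ and an element $m\in\Hom(Y,\C)\otimes A$ with the following properties. The entries of $m$ span the entries of the given $Z_\lambda$. For every $A$-module $\mcH$, the maps $m:\mcH\otimes Y\to\mcH$ and $m^*:\mcH\to\mcH\otimes Y$ are $A$-linear.
\end{Lem}

A representation is a \emph{big cell representation} if it has a shape with $x=y=1$. Then $a_\lambda^*=a_{\tau\lambda}$, so the shape is a big cell shape $u$. Twisting by the character $\chi_t$ of $\mathcal O_q(U)$, $t\in T$, replaces a shape $S$ by $S\cdot t$ and fixes the $z_\lambda$. So we may assume that $u(\varpi_j)=1$ when $\tau j\neq j$, and then $u$ is real and $\tau$-invariant.

By \eqref{prod}, the elements $\hat a_\lambda=q^{(\lambda,\tau\lambda-\lambda)/2}Z(v_\lambda,v_\lambda)$ are multiplicative in $\lambda$.

Let $\pi$ be a big cell factor representation. By Lemma \ref{corner}(1), functions of $\log|a_\lambda|$ with a suitable period are central. So the $a_\lambda$ have pure point joint spectrum, lying in a coset of a multiplicative lattice. Choose a joint eigenspace $\mcH_0$ on which $|a_{\rho_J}|$ is maximal. On $\mcH_0$ the element $\hat a_\lambda$ acts by
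\[
\gamma(\lambda)=u(\lambda)q^{-2(\Lambda-\rho,\lambda)}
\]
for some $\Lambda\in(P_J\otimes\R)^\tau$. The entries $Z(\xi,v_\lambda)$ with $\xi\perp v_\lambda$ would increase $|a_{\rho_J}|$, so they kill $\mcH_0$. We call $\gamma=(u,\Lambda)$ a \emph{highest weight} of $\pi$.

\begin{Prop}\label{hw}
Let $p$ be the projection onto $\mcH_0$. There is a functional $\varphi_\gamma$, depending only on $\gamma$, with $p\pi(b)p=\varphi_\gamma(b)p$ for all $b\in A$. Hence $\pi$ is a multiple of an irreducible representation determined by $\gamma$. Its central $*$-character is $s_{u,\Lambda}$.
\end{Prop}
\begin{proof}
We only use that $Z_\lambda=0$ for $\lambda\notin P_J^+$, and that the columns $v_\lambda$ act on $\mcH_0$ as just described. Put $\Phi=pZp$, and let $\gamma_\mu$ be the eigenvalue of $a_\mu$ on $\mcH_0$, with $\gamma_\mu=0$ for $\mu\notin P_J^+$. Then $Z_\mu(v_\mu\otimes h)=\gamma_\mu v_\mu\otimes h$ for $h\in\mcH_0$. Taking adjoints gives $v_\kappa^*\Phi_\kappa=\gamma_\kappa v_\kappa^*$.

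Let $\lambda,\mu\in P_J^+$, and let $\eta\in V_\lambda$ have weight $\nu$. Compressing \eqref{prod} gives
\[
\gamma_\mu\Phi_1R_\tau(\eta\otimes v_\mu)\equiv\epsilon^{\lambda-\nu}\gamma_{\mu+\nu}R(\eta\otimes v_\mu)
\]
modulo the images of the $\Delta^{\mathrm{op}}(F_i)$. In this quotient $\xi\otimes fv_\mu\equiv\sS(f)\xi\otimes v_\mu$ for $f\in U_q(\mathfrak n^-)$. For $\mu$ large in $P_J^+$, the quotient is therefore $V_\lambda/\sum_{j\notin J}F_jV_\lambda$.

Write $R=\sum R'\otimes R''$. Put $B^\flat=\sum\tau\sS(R'')\,B\,R'$ and $\su=\sum\sS(R'')R'$. Collecting the Cartan factors and using Lemma \ref{adm}, we find
\begin{equation}\label{flat}
\Phi^\flat\equiv d\,\su\pmod{\textstyle\sum_{j\notin J}F_jV_\lambda}.
\end{equation}
Here $d$ acts on $V_\lambda[\nu]$ by $\epsilon^{\lambda-\nu}\gamma(\nu)q^{(\nu,\tau\nu-\nu)/2}$ if $\nu\in\lambda-Q_L$, and by zero otherwise.

We claim that \eqref{flat} is an equality. For $j\notin J$, the vectors $v_\mu$ with $\mu\in P_J^+$ are invariant under $SU_q(2)_j$ and $SU_q(2)_{\tau j}$. So our hypotheses persist when $\pi$ is tensored with a representation of $SU_q(2)_j$. Consider the elements of $A$ that compress to one and the same scalar whenever the hypotheses hold. They form a module over the Hopf algebra $U'$ generated by the $E_j,F_j,K_j^{\pm1}$, $j\notin J$, and the scalar is an invariant functional on this module.

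The map $\flat$ is bijective, by triangularity. Since $R\Delta=\Delta^{\mathrm{op}}R$, it turns the action $B\mapsto\tau\sS(g_{(1)})Bg_{(2)}$ of $g\in U'$ into $B\mapsto\tau\sS(g_{(2)})Bg_{(1)}$. The entries of $Z^\flat$ covered by \eqref{flat} are those whose row is a highest weight vector for $U'$, and these generate all entries under $U'$. So $\Phi^\flat$ is a scalar matrix, and it is the unique invariant matrix satisfying \eqref{flat}. But $d\,\su$ is invariant, because $U'$ acts trivially on the support of $d$. This proves the claim, and with it the first assertion.

On $V_\lambda$, Drinfeld's element $\su$ and $\sS(\su)=\sum R'\sS(R'')$ are the same multiple of $K_{-2\rho}$ and $K_{2\rho}$ respectively. For $\tau\lambda=\lambda$ we have $\Tr(\tau\Phi^\flat)=\Tr(\tau\Phi\,\sS(\su))$. Hence $\Tr(\tau\Phi K_{2\rho})=\Tr(\tau dK_{-2\rho})$, which is \eqref{HC}.
\end{proof}

Let $W_L^\tau$ act on the restrictions of the $u$ to $P_J^\tau$ by $(w\cdot u)(\lambda)=\epsilon^{\lambda-w^{-1}\lambda}u(w^{-1}\lambda)$. The simple reflection in $\bar\alpha_i$ fixes $u$ if $\bar\alpha_i\in\Sigma_c$. Otherwise $\tau i=i$, and it changes only the sign of $u(\varpi_i)$. Also $\Sigma_c(w\cdot u)=w\Sigma_c(u)$. So $\Sigma_c$ is the root system of those $\beta\in\Sigma$ whose reflection fixes $u$. Let $W_c$ be its Weyl group.

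\begin{Lem}\label{sep}
For fixed $J$, we have $s_{u,\Lambda}=s_{u',\Lambda'}$ if and only if $(u',\Lambda')=(w\cdot u,w\Lambda)$ for some $w\in W_L^\tau$. The stabiliser of $u$ is $W_c$.
\end{Lem}
\begin{proof}
Extend $\epsilon|_{Q_L}$ to a unitary character $\tilde\epsilon$ of $P_J$. Up to the factor $\tilde\epsilon^\lambda$, the sum \eqref{HC} is the value at $\tilde\epsilon^{-1}uq^{-2\Lambda}\in\Hom(P_J^\tau,\C^\times)$ of a $W_L^\tau$-invariant Laurent polynomial with leading term $e^\lambda$. For $\lambda\perp Q_L$ this polynomial is $e^\lambda$. By triangularity, these polynomials and the inverses of those $e^\lambda$ generate all invariants. So they separate orbits.

The orbit sums of fundamental weights form a basis of $P_J^\tau$, part of which is dual to the simple coroots of $W_L^\tau$ acting on this lattice. By Steinberg's theorem \cite{St68}, the stabiliser of a point of the torus is then generated by reflections.
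\end{proof}

\section{The unitarizable highest weights}\label{S3}

Until Section \ref{levi} we assume that $\epsilon$ has no zeros, so $J=L=I$. We use the following description of the localisation $\hat A=A[\hat a_\lambda^{-1}]$, in which we have rescaled the generators.

\begin{Theorem}[{\cite[Sections 3--5]{DC20}}]\label{pres}
The algebra $\hat A$ is generated by the $\hat a_\lambda$, $\lambda\in P$, by elements $\ff_i\doteq Z(v_{\varpi_i},F_iv_{\varpi_i})\hat a_{\varpi_i}^{-1}$, and by $\se_i=\ff_i^*$. The $\ff_i$ generate a copy of $U_q(\mathfrak n^-)$, and multiplication gives $\hat A\cong U_q(\mathfrak n^-)\otimes\C[P]\otimes U_q(\mathfrak n^+)$. Moreover,
\[
\hat a_\lambda\ff_i=q^{2(\lambda,\bar\alpha_i)}\ff_i\hat a_\lambda,\qquad
\se_i\ff_j-q^{-(\alpha_i,\alpha_j)}\ff_j\se_i=\delta_{ij}-\delta_{i,\tau j}r_j,\qquad r_j=\epsilon_jq^{(2\rho-\bar\alpha_j,\bar\alpha_j)}\hat a_{\alpha_j}^{-1}.
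\]
\end{Theorem}

So every $\tau$-invariant complex character $\gamma$ of $P$ has a Verma module $\mcM_\gamma$, generated by a vector $v$. For real $\gamma=(u,\Lambda)$ it carries an invariant Hermitian form, and the quotient $\mcL_\gamma$ by the radical is simple.

We say that a vector has weight $\mu=\bar\mu$ if $\hat a_\lambda$ acts on it by $u(\lambda)q^{-2(\mu,\lambda)}$. Then $v$ has weight $\Lambda-\rho$, the operator $\ff_i$ lowers weights by $\bar\alpha_i$, and weights of $Y$ contribute their bars in tensor products. Let $\ch$ denote the character, and $\sch$ the series of the signatures of the weight spaces. Put $\mcD=e^\rho\prod_{\alpha>0}(1-e^{-\bar\alpha})$, so that $\mcD\ch\mcM_\gamma=e^\Lambda$. We call $\mcD\ch\mcL_\gamma$ and $\mcD\sch\mcL_\gamma$ the two \emph{numerators}. They are equal if and only if $\mcL_\gamma$ is unitarizable.

The computation of the central character in Proposition \ref{hw} applies to Verma modules. By Lemma \ref{sep}, all composition factors of $\mcM_\gamma$ have highest weights in $(u,W_c\Lambda)$. Therefore
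\begin{equation}\label{link}
\mcD\ch\mcL_\gamma\ \text{ is supported on }\ W_c\Lambda .
\end{equation}
A unitarizable $\mcL_\gamma$ gives a bounded representation, because the central elements $\Tr(K_{2\rho}Z_\lambda^*Z_\lambda)$ act by scalars.

\subsection{Rank one}
The unitarizable weights in the next lemma were determined in \cite[Lemma 5.8 and Appendix A]{DC20}. We give a proof, since we also need the characters.

\begin{Lem}\label{rank1}
Let $I$ be a single $\tau$-orbit. Let $\beta$ be the positive root of $\Sigma$, and put $n=(\Lambda,\beta^\vee)$. If $\beta\notin\Sigma_c$, the form on $\mcM_\gamma$ is positive definite. If $\beta\in\Sigma_c$, then $\mcL_\gamma$ is unitarizable if and only if $n\in\Z_{>0}$, and in that case $\mcD\ch\mcL_\gamma=e^\Lambda-e^{-\Lambda}$.
\end{Lem}
\begin{proof}
Normalise so that $q_i=q$. On $v$, the element $r=r_i$ acts by $r_0=\pm q^{(n-1)(\beta,\beta)}$. If $|I|=1$, the sign is $+$ exactly when $\beta\in\Sigma_c$, and the lemma follows from
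\begin{equation}\label{sl2}
\se\ff^kv=(1+q^{-2}+\dots+q^{2-2k})(1-r_0q^{2-2k})\ff^{k-1}v .
\end{equation}

Let $I=\{1,2\}$. Changing the sign of $\ff_2$, we may assume $r_0>0$. We have $\se_1\ff_1-q^{-2}\ff_1\se_1=1$. In type $A_2$, put $\sg=\ff_1\ff_2-q^{-1}\ff_2\ff_1$. The relations give $\se_1\sg=q^{-1}\sg\se_1$ and $\ff_1\sg=q\sg\ff_1$, and on $\ker\se_1$ they give
\[
\sg^*\sg-q^{-2}\sg\sg^*=(q^{-2}-1)(1+q^{-2}r^2).
\]
In type $A_1\times A_1$, put $\sg=0$. Let $\mcN_k$ be the part of $\ker\se_1\cap\ker\sg^*$ of degree $k$ in the $\ff_i$. Then $\mcM_\gamma$ is the orthogonal sum of the spaces $\ff_1^a\sg^b\mcN_k$, and each non-zero summand carries a positive multiple of the form on $\mcN_k$. Comparing characters gives $\dim\mcN_k=1$.

By \eqref{link}, the radical is zero unless $n\in\Z_{>0}$. If it is non-zero, it has the character of $\mcM_{u,-\Lambda}$, and it contains $\mcN_k$ exactly for $k\geq n$. In particular, the form in degree $k$ is non-degenerate for all $n>k$. It is positive definite in the limit $r_0=0$, where $\mcN_k=\C\ff_2^kv$. So it is positive definite for all $n>k$. Hence $\mcL_\gamma$ is unitarizable, with the stated character, whenever $\mcM_\gamma$ is reducible.

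Conversely, suppose that $\mcM_\gamma$ is simple and unitarizable. Then $\mcM_\gamma\otimes V_\lambda$ is a sum of unitarizable simple modules. Their numerators have the form $e^{\Lambda'}$, or $e^{\Lambda'}-e^{-\Lambda'}$ with $n'>0$, and they add up to $e^\Lambda\ch V_\lambda$. For large $\lambda$ this forces a unitarizable highest weight with $n'<0$. But the Cauchy--Schwarz inequality for $\ff_1v,\ff_2v$ gives $r_0\leq1$, that is $n'\geq1$. So unitarizability is equivalent to reducibility.

For $n=1$ the vector $(\ff_1+\ff_2)v$ is singular. In type $A_2$ with $n=2$, so is
\[
\big((q^{1/2}+q^{-1/2})(\ff_1^2+\ff_2^2)+(q+q^{-1})(\ff_1\ff_2+\ff_2\ff_1)\big)v .
\]
Tensoring with $V_{\varpi_1}$ raises $n$ by $1$ in type $A_1\times A_1$, and by $2$ in type $A_2$. So all positive integers occur.
\end{proof}

\subsection{Symmetries of the numerators}
Let $I$ be arbitrary again. For a $\tau$-orbit $O\subseteq I$, let $\hat A_O$ be generated by the $\hat a_\lambda$ and the $\se_i,\ff_i$ with $i\in O$. By Theorem \ref{pres}, Lemma \ref{rank1} applies to its highest weight modules. If $\mcH'\subseteq\mcH$ is an $\hat A_O$-submodule, then so is $\mcH'\otimes Y\subseteq\mcH\otimes Y$. Indeed, $\ff_i$ acts on a tensor product as $\ff_i\otimes k+1\otimes F_ik'$, with $k,k'$ invertible and diagonal.

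Let $s_O$ be the reflection attached to $O$, and let $\mcD_O$ be the part of $\mcD$ consisting of $e^\rho$ and the factors from roots in $Q_O$. Then $\mcD/\mcD_O$ is an $s_O$-invariant polynomial.

\begin{Prop}\label{compact}
Let $i\in O$, and suppose that $\bar\alpha_i\in\Sigma_c$ and $(\Lambda,\bar\alpha_i^\vee)\in\Z_{>0}$. Then both numerators are anti-invariant under $s_O$.
\end{Prop}
\begin{proof}
By Lemma \ref{rank1}, $\hat A_Ov\subseteq\mcL_\gamma$ is unitarizable. By Lemma \ref{action}, $\mcL_\gamma$ is a sum of quotients of the unitarizable $\hat A_O$-modules $\hat A_Ov\otimes Y$. So it is an orthogonal sum of simple highest weight $\hat A_O$-modules, on each of which the form is definite. Each summand contributes $\pm(e^{\Lambda'}-e^{s_O\Lambda'})/\mcD_O$.
\end{proof}

\begin{Prop}\label{noncompact}
Let $\tau i=i$ and $\alpha_i\notin\Sigma_c$. Then the numerators for $(s_i\cdot u,s_i\Lambda)$ are the images under $s_i$ of those for $(u,\Lambda)$.
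\end{Prop}
\begin{proof}
First let $\gamma$ be any $\tau$-invariant complex character. Put $r_0=\epsilon_i/\gamma(\alpha_i)$ and $\gamma'(\lambda)=\gamma(\lambda)(q_i^2r_0)^{(\lambda,\alpha_i^\vee)}$. For the $\gamma$ of the statement, $\gamma'=(s_i\cdot u,s_i\Lambda)$.

Let $\mcM_\gamma^i$ be the span of the $\ff_i^lv$. Give $\ff_i^lv\otimes Y[\nu]$ the degree $\bar\nu-l\alpha_i$. Take $m$ as in Lemma \ref{action}, and let $G$ be the compression of $m^*m$ to $\mcM_\gamma^i\otimes Y$. It commutes with $\hat A_{\{i\}}$. Fix $k\geq1$, and let $n_k(\gamma,\nu)$ be the trace of $G^k$ in degree $\nu$ minus its trace in degree $\nu+\alpha_i$. We claim that
\begin{equation}\label{sym}
n_k(\gamma',s_i\nu)=n_k(\gamma,\nu).
\end{equation}

Both sides are Laurent polynomials in $\gamma$. So we may assume that $r_0=q_i^{2n-2}$ with $n$ a large integer. By \eqref{sl2}, the vector $\ff_i^nv$ then generates a copy of $\mcM_{\gamma'}$ in $\mcM_\gamma$. Let $f(\nu)$ be the trace of $G^k$ in degree $\nu$ on $(\mcM^i_\gamma/\mcM^i_{\gamma'})\otimes Y$. The generalised eigenspaces of $G$ there are finite-dimensional $\hat A_{\{i\}}$-modules. By \eqref{sl2} their weights are symmetric, so $f(\nu)=f(s_i\nu-(n-1)\alpha_i)$. For large $n$ we have $n_k(\gamma,\nu)=f(\nu)-f(\nu+\alpha_i)$, and
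\[
n_k(\gamma',s_i\nu)=n_k(\gamma,s_i\nu-n\alpha_i)-f(s_i\nu-n\alpha_i)+f(s_i\nu-(n-1)\alpha_i).
\]
The first term on the right vanishes. Indeed, $\ff_i$ commutes with $G$ and is bijective between consecutive sufficiently low degrees of $\mcM_\gamma^i\otimes Y$. This proves \eqref{sym}.

Now let $\gamma$ be as in the statement. By Lemma \ref{rank1}, the form on $\mcM^i_\gamma\otimes Y$ is positive definite, and this module is a sum of simple Verma modules for $\hat A_{\{i\}}$. The same holds for $\gamma'$. So $G$ is self-adjoint, and $n_k(\gamma,\nu)$ is the trace of $G^k$ on the degree $\nu$ part of $\ker\se_i$. By \eqref{sym}, the operators $G$ for $(\gamma,\nu)$ and $(\gamma',s_i\nu)$ have the same non-zero eigenvalues on these spaces, with multiplicities.

The form $\langle\cdot,G\,\cdot\rangle$ is the pullback under $m$ of the form on $\mcL_\gamma$. For large $Y$, the map $m$ sends the degree $\nu$ part of $\ker\se_i$ onto the space of vectors of weight $\Lambda-\rho+\nu$ in $\mcL_\gamma$ killed by $\se_i$. The dimension and the signature of that space are the coefficients of $e^{\Lambda+\nu}$ in $\mcD_{\{i\}}\ch\mcL_\gamma$ and $\mcD_{\{i\}}\sch\mcL_\gamma$. They therefore equal the coefficients of $e^{s_i(\Lambda+\nu)}$ for $\gamma'$.
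\end{proof}

\begin{Theorem}\label{unitary}
The module $\mcL_{u,\Lambda}$ is unitarizable if and only if $\Lambda$ is $u$-adapted.
\end{Theorem}
\begin{proof}
Let $C$ be the dominant chamber of $\Sigma$ and $C_c$ that of $\Sigma_c$. Any chamber $w^{-1}C\subseteq C_c$ is joined to $C$ by a gallery crossing no wall of $\Sigma_c$. By Proposition \ref{noncompact}, the numerators for $(w\cdot u,w\Lambda)$ are the $w$-images of those for $(u,\Lambda)$. For each simple root $\beta$ of $\Sigma_c$ there is such a $w$ with $w\beta$ simple in $\Sigma$. So Lemma \ref{rank1} shows that the condition is necessary.

Let $\Lambda$ be adapted, and let $\mathfrak n$ be either numerator. By Proposition \ref{compact}, applied in the chambers just described, $\mathfrak n$ is anti-invariant under $W_c$. If $\nu$ lies in its support, then $w\Lambda-w\nu\in\overline{Q^+}$ for all $w$ with $w^{-1}C\subseteq C_c$. So $\Lambda-\nu$ is non-negative on $C_c$, and hence is a non-negative real combination of positive roots of $\Sigma_c$.

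The coroots of $\Sigma$ are integral on $\bar P$. So every $W_c$-orbit in the support of $\mathfrak n$ contains an adapted $\nu\in\Lambda+\bar P$. Unless $\nu=\Lambda$, we have
\[
|\Lambda|^2-|\nu|^2=(\Lambda-\nu,\Lambda+\nu)>0 .
\]
Let $\Lambda_0$ be an adapted element of $\Lambda+\bar P$ of minimal length. It follows that both numerators for $\Lambda_0$ equal
\[
\mathfrak n_0=\sum_{w\in W_c}\operatorname{sgn}(w)e^{w\Lambda_0}.
\]
So $\mcL_{u,\Lambda_0}$ is unitarizable.

Let $\mathfrak o$ be the $W^\tau$-orbit sum of $e^{\Lambda-\Lambda_0}$. The coefficient of $e^\Lambda$ in $\mathfrak n_0\mathfrak o$ is $1$, because $|\Lambda-w\Lambda_0|>|\Lambda-\Lambda_0|$ for $1\neq w\in W_c$. By triangularity, $\mathfrak o$ is a linear combination of the characters of the $V_\lambda$, taken with barred weights. So $e^\Lambda$ occurs in $\mcD\ch(\mcL_{u,\Lambda_0}\otimes V_\lambda)$ for some $\lambda$.

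This tensor product is a sum of unitarizable modules $\mcL_{u,\Lambda'}$, and each $\Lambda'$ is adapted. By \eqref{link}, some $\Lambda'$ lies in $W_c\Lambda$, and so equals $\Lambda$.
\end{proof}

\subsection{Degenerate data}\label{levi}
Let $\epsilon$ and the admissible set $J$ now be arbitrary.

\begin{Prop}\label{deg}
The highest weight $(u,\Lambda)$ of a big cell factor representation is adapted. Conversely, if $\Lambda$ is $u$-adapted, there is an irreducible representation with the given set $J$ and with central $*$-character $s_{u,\Lambda}$.
\end{Prop}
\begin{proof}
Let $\mathfrak l$ be the Levi subalgebra attached to $L$. Consider families of operator matrices $Z^{\mathfrak l}_\lambda$ on the \emph{top blocks} $U_q(\mathfrak l)v_\lambda$, $\lambda\in P_J^+$, which satisfy the relations of $A$ with the $R$-matrix of $\mathfrak l$.

Let $\lambda'$ be the restriction of $\lambda$ to $L$, and let $\lambda^z$ be the component of $\lambda$ orthogonal to $Q_L$. For a real $\tau$-invariant character $\mathsf c$ of $P_J$, the formula
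\[
Z_\lambda^{\mathfrak l}=q^{-(\lambda^z,\tau\lambda^z-\lambda^z)/2}\,\mathsf c(\lambda)\,Z'_{\lambda'}
\]
defines such a family if and only if $Z'$ represents the algebra $A'$ of the diagram $L$ with $\epsilon'_i=\epsilon_i/\mathsf c(\alpha_i)$. Every family in which the $\hat a_{\varpi_j}$, $j\in J\setminus L$, are non-zero real scalars has this form. Since $\hat a_\lambda=\mathsf c(\lambda)\hat a'_{\lambda'}$, neither $\Sigma_c$ nor the numbers $(\Lambda,\beta^\vee)$ change on passing to $A'$.

Given a big cell factor representation, compress the $Z_\lambda$ to the top blocks. Restrict to the joint eigenspace of the $\hat a_{\varpi_j}$, $j\in J\setminus L$, that contains $\mcH_0$. This is a family as above, and a non-zero vector of $\mcH_0$ generates a unitarizable highest weight module for $A'$. Theorem \ref{unitary} gives the first claim.

Conversely, Theorem \ref{unitary} provides an irreducible family $Z^{\mathfrak l}$ with highest weight $(u,\Lambda)$. The isometry $\tilde w=w_0w_L$ commutes with $\tau$ and carries $L$ to a subdiagram $\tilde L$. It identifies the top block of $V_\lambda$ with the \emph{bottom block}, the module for $\tilde L$ generated by $v_{w_0\lambda}$. For $\lambda\in P_J^+$, let $Z_\lambda$ be $Z_\lambda^{\mathfrak l}$ on the bottom block and zero on its complement. Let $Z_\lambda=0$ for all other $\lambda$.

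An element of $U_q(\mathfrak n^-)$ whose weight is outside $Q_{\tilde L}$ kills the bottom block. So the left side of \eqref{prod} is the corresponding expression for $Z^{\mathfrak l}$, extended by zero. Hence \eqref{prod} holds when $\lambda,\mu\in P_J^+$ and $\lambda+\mu-\kappa\in Q_L$. In all other cases both sides vanish, by Lemma \ref{adm}.

Finally $\rho-\rho_{\tilde L}=-\tilde w(\rho-\rho_L)$, where $\rho_L$ and $\rho_{\tilde L}$ are the half-sums of positive roots of the subdiagrams. So $z_\lambda$ acts by $q^{-2(\rho-\rho_L,\lambda)}\Tr(K_{2\rho_L}\tau Z_\lambda^{\mathfrak l})$. By Proposition \ref{hw} for $A'$, this is \eqref{HC}.
\end{proof}

\section{The $SU_q(2)$ coactions on shapes}\label{S4}

Let $\mathbf s_i$ be the representation of $\mathcal O_q(U)$ on $\ell^2(\Z_{\geq0})$ that factors through $SU_q(2)_i$, with fundamental matrix
\[
X=\begin{pmatrix}X_{11}&-q_ic\\ c&X_{11}^*\end{pmatrix},\qquad X_{11}e_n=\sqrt{1-q_i^{2n}}\,e_{n-1},\qquad ce_n=q_i^ne_n .
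\]
Put $\alpha_i\pi=(\pi\otimes\mathbf s_i)\alpha$. This preserves central $*$-characters. Its entries are
\begin{equation}\label{coact}
Z'(\xi,\eta)=\sum_{\xi',\eta'}Z(\xi',\eta')\otimes X(\tau\xi',\tau\xi)^*X(\eta',\eta).
\end{equation}
So column weights are mixed only along $\alpha_i$, and row weights only along $\alpha_{\tau i}$. If $\eta_0,\dots,\eta_n$ is an $i$-string, listed from top to bottom, then $X(\eta_n,\eta_0)=c^n$. For $n\geq1$, the operator $X(\eta_n,\eta_1)$ is a weighted shift with non-zero weights.

\begin{Def}
Let $S=(J,x,y,u)$, and let $\theta$ be the map $\lambda\mapsto\tau x\lambda$. We call $i\in I$ a \emph{move} for $S$ in either of the following cases.
\begin{itemize}
\item[(M1)] $(y\lambda,\alpha_i)\leq0$ and $(\theta\lambda,\alpha_i)\leq0$ for all $\lambda\in P_J^+$, and not all of these numbers vanish.
\item[(M2)] $y=1$, $i\in L$, $(\theta\lambda,\mu)=(\lambda,\theta\mu)$ on $P_J$, and $\theta\alpha_i<0$.
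\end{itemize}
A move of type (M2) is \emph{real} if $\theta\alpha_i=-\alpha_i$.
\end{Def}

\begin{Lem}\label{exists}
Let $S$ have positive height. If $S$ is self-adjoint, or is the shape of a representation, then $S$ has a move.
\end{Lem}
\begin{proof}
Let $S$ be self-adjoint. Comparing the images of $S_\lambda^*$ and $\tau S_{\tau\lambda}\tau$ gives $\tau x\tau\in yW_LW_{I\setminus J}$. If $y\neq1$, take any $i$ with $y^{-1}\alpha_i<0$. By minimality of $y$, this root lies outside $Q_L+Q_{I\setminus J}$, so (M1) holds. If $y=1$, we may take $x\in W_L$. Then $\theta$ is an isometric involution of $P_J$, and some $i\in L$ satisfies (M2).

Now let $S$ be the shape of a representation. Suppose first that $y\neq1$. Choose $i$ and $\lambda$ with $(y\lambda,\alpha_i)<0$. If (M1) fails, there is $\lambda'\in P_J^+$ such that $\eta'=\tau v_{x\lambda'}$ has $F_i\eta'\neq0$. Evaluate \eqref{RE} on $V_{\tau\lambda'}\otimes V_\lambda$, in the row $\tau v_{y\lambda'}\otimes v_{x\lambda}$ and the column $F_i\eta'\otimes E_iv_{y\lambda}$.

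The left side vanishes, because $E_iv_{y\lambda}$ is a zero column. By the adjoint of Proposition \ref{lead}, the non-zero rows of $Z_{\tau\lambda'}$ have weight $\leq\tau y\lambda'$. In the row $\tau v_{y\lambda'}$, the non-zero entries have column weight $\leq\wt\eta'$. So on the right side only the term $E_i\otimes F_i$ of $R$ contributes. It gives a non-zero multiple of $a_\lambda a_{\lambda'}^*$, a contradiction.

Suppose next that $y=1$. By Lemma \ref{corner}(3), $\theta$ is symmetric on $P_J$. As $x\neq1$, there are $i$ and $\lambda$ with $(\theta\lambda,\alpha_i)<0$. If $i\notin J$ then (M1) holds, and if $i\in L$ then (M2) holds.

It remains to exclude $i\in J\setminus L$. By Lemma \ref{second}, the columns $\eta_0=v_{\varpi_i}$ and $\eta_1=v_{s_i\varpi_i}$ would only have non-zero entries in rows of weight $\leq x\varpi_i$. Put $\eta'=\tau v_{x\lambda}$. Evaluate \eqref{RE} on $V_{\varpi_i}\otimes V_{\tau\lambda}$, in the row $v_{x\varpi_i}\otimes v_{\tau\lambda}$ and the column $\eta_1\otimes E_i\eta'$. Terms that raise the first row vanish. So the left side is a multiple of $Z(v_{\tau\lambda},E_i\eta')=0$ on the right, while the right side is a non-zero multiple of $a_\lambda^*a_{\varpi_i}$. This is again a contradiction.
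\end{proof}

\begin{Prop}\label{raise}
Let $\pi$ have shape $S$, and let $i$ be a move for $S$.
\begin{enumerate}
\item If $i$ is not real, then $\alpha_i\pi$ has shape $S\cdot\dot s_i$ and commutant $\pi(A)'\otimes1$.
\item Let $i$ be real. Let $\omega^2$ be the product of $u(\varpi_i)$ and the phase of the entry $b$ in Lemma \ref{second}. Then $\alpha_i\pi=\alpha_i^+\pi\oplus\alpha_i^-\pi$, and each summand has commutant isomorphic to $\pi(A)'$. Their shapes $S^\pm$ are obtained from $S$ by replacing $x$ with $xs_i$ and $u(\varpi_i)$ with $\pm\omega$. They lie in the $SU(2)_i$-orbit of $S$.
\end{enumerate}
In both cases the height decreases.
\end{Prop}
\begin{proof}
(1) For $j\in J$ put $b_j=a_{\varpi_j}$, except that in case (M2) we let $b_i$ be the entry $b$ of Lemma \ref{second}. Consider the block of $Z_{\varpi_j}$ formed by the $\tau i$-string of rows and the $i$-string of columns through $b_j$. Then $b_j$ lies at the bottom of both strings. In case (M2) this follows from
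\[
(\theta\varpi_j,\alpha_i)=(\varpi_j,\theta\alpha_i)\leq0,\qquad(\theta s_i\varpi_i,\alpha_i)=(\varpi_i,s_i\theta\alpha_i)\leq0 .
\]
By Proposition \ref{lead} and Lemma \ref{second}, $b_j$ is the only non-zero entry of its block. Moreover, no non-zero entry lies in a higher column modulo $\alpha_i$, or in the same columns and a higher row modulo $\alpha_{\tau i}$.

By \eqref{coact}, the top entry of the block of $Z'$ is $b_j\otimes c^l$, where $l+2$ is the sum of the dimensions of the two strings. These entries satisfy the hypothesis of Proposition \ref{lead}. Since $\dot s_i$ sends the top vector of a string to its bottom vector, their positions and phases are those of $S\cdot\dot s_i$.

Choose $j$ with $l>0$, and let $B'$ be the block of $Z'$. By \eqref{trace}, $\Tr(K_{2\rho}B'B'^*)\doteq|b_j|^2\otimes1$. Let $\Theta$ commute with $\alpha_i\pi$. Then $\Theta$ commutes with $|b_j|\otimes1$, with $b_j\otimes c^l$, and with $b_j$ tensored with a weighted shift, as well as with their adjoints. As $b_j$ is injective with scalar phase, $\Theta=\Theta_0\otimes1$. Since $X$ is unitary, \eqref{coact} gives $\Theta_0\in\pi(A)'$.

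(2) We write $q$ for $q_i$. For $j\neq i$ both strings are trivial, and the leading entry becomes $a_{\varpi_j}\otimes1$. For $j=i$, take the rows $v_{xs_i\varpi_i},v_{x\varpi_i}$ and the columns $\eta_0,\eta_1$. The block is
\[
M=\begin{pmatrix}0&b\\a&d\end{pmatrix},\qquad a=a_{\varpi_i}.
\]
By Lemma \ref{corner}, $a$ and $b$ commute with each other and with $d$ and $d^*$. The new block is $M'=X^*MX$. Its top entry is the corner entry
\[
a'=b\otimes X_{11}^*c+a\otimes cX_{11}+d\otimes c^2,
\]
which is therefore normal.

Put $\beta_n^2=q^{2n}(1-q^{2n+2})$. The diagonal entries of $a'a'^*=a'^*a'$ read
\[
(|a|^2-|b|^2)(\beta_n^2-\beta_{n-1}^2)=(d^*d-dd^*)q^{4n}.
\]
Letting $n\to\infty$ gives $|a|=|b|$. The subdiagonal entries give $bd^*=a^*d$. So $\bar\omega M$ is self-adjoint, and its entries are functions of the commuting self-adjoint operators $h=|a|$ and $\delta=\bar\omega d$. Applying \eqref{trace} to $M$ and $M^2$ shows that $h\otimes1$ and $\delta\otimes1$ lie in $\alpha_i\pi(A)''$. We now absorb $\bar\omega$ into $M$.

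First let $h>0$ and $\delta$ be scalars, so that $M$ has eigenvalues $x_+>0>x_-$. Then $a'$ is a compact Jacobi matrix with non-zero off-diagonal entries. Its eigenvalues are simple, and its eigenvectors have non-zero first coordinate. It has eigenvalues of both signs, since its $2\times2$ principal minors are eventually negative.

Its kernel is zero, by an argument from \cite{Mo25}. A kernel vector $v$ would be a joint eigenvector for the entries of $M'$, by Lemma \ref{corner}(1). The scalar matrix $M_1$ of eigenvalues has top entry $0$, and its spectrum lies in that of $M$. So its off-diagonal entries have modulus $h$. The top entry of $MXv=XvM_1$ then gives $h\|cv\|=qh\|cv\|$, which is absurd.

Consider a non-zero $M'$-invariant subspace on which $a'$ has sign $\pm$. Let $v$ be an eigenvector of $a'$ in it, with eigenvalue of maximal modulus. By Lemma \ref{corner}(1), the lower left entry of $M'$ kills $v$. So $(v,0)$ is an eigenvector of $M'=X^*MX$, and the eigenvalue is $x_\pm$. As eigenvalues are simple, the positive and negative spectral subspaces of $a'$ are both irreducible.

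Return to general $h$ and $\delta$, and apply this over their joint spectrum. We find that $a'$ is injective. Its positive and negative spectral projections $p_\pm$ are central by Lemma \ref{corner}(2). They define $\alpha_i^\pm\pi$, and these have the stated shapes.

Let $\sum\psi_n(h,\delta)e_n$ be the unit eigenvector of $a'$ for $x_+$, with $\psi_0>0$. Define an isometry by $Vv=\sum\psi_n(h,\delta)v\otimes e_n$. Its range is $\ker(a'-x_+\otimes1)$. This range generates the range of $p_+$ under $M'$ and the functions of $h,\delta$.

Let $\Theta=\Theta p_+$ commute with $\alpha_i\pi$. Then $\Theta_0=V^*\Theta V$ commutes with $h$ and $\delta$, and $\Theta V=(\Theta_0\otimes1)V$. Hence $\Theta=(\Theta_0\otimes1)p_+$. Put $B=[\Theta_0,Z_\lambda]$. Then $(X^\tau)^*BXp_+=0$, so \eqref{trace} gives
\[
p_+\big(\Tr(K_{2\rho}B^*B)\otimes1\big)p_+=0 .
\]
Since $\psi_0(h,\delta)$ has dense range, $B=0$. For the same reason $\Theta_0$ is determined by $\Theta$. Thus the commutant of $\alpha_i^+\pi$ is isomorphic to $\pi(A)'$, and likewise for $\alpha_i^-\pi$.

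Finally, let $S_0$ be the corresponding antidiagonal block of $S$. For $k\in SU(2)_i$ we have $Sk=k'S$, where $k'\in SU(2)_{\tau i}$ has matrix $S_0kS_0^{-1}$. Choose $k$ with $k^*S_0k=\operatorname{diag}(\pm\omega,\mp\omega)$. Then $\tau(k)^*k'$ has an antidiagonal matrix, so it normalises $T$. Hence $S\cdot k=\tau(k)^*k'S$ is the shape $S^\pm$.
\end{proof}

The descriptions of $S\cdot\dot s_i$ and $S^\pm$ are classical, and they apply to every shape with a move. The action of $U$ preserves self-adjointness. So induction on the height gives the following.

\begin{Cor}\label{sa}
The shape of a factor representation is self-adjoint. Every self-adjoint shape is carried by a sequence of moves to a big cell shape of the same signature.
\end{Cor}

\section{Lowering the shape}\label{S5}

We say that $i$ is \emph{upper} for a self-adjoint shape in either of the following cases.
\begin{itemize}
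\item[(U1)] The root $y^{-1}\alpha_i$ is positive and lies outside $Q_L+Q_{I\setminus J}$.
\item[(U2)] $y=1$, $i\in L$ and $\theta\alpha_i>0$.
\end{itemize}
If $i$ is a move for a self-adjoint shape, then $i$ is upper for the resulting shapes. The move was real exactly when (U2) holds with $\theta\alpha_i=\alpha_i$.

Let $i$ be upper. Fix a fundamental weight $\lambda\in P_J^+$ with $(y\lambda,\alpha_i)>0$; in case (U2) this is $\varpi_i$. Then $(\theta\lambda,\alpha_i)\geq0$. Let $\eta_0=v_{y\lambda},\eta_1,\dots$ be the $i$-string through $v_{y\lambda}$, and let $\xi_0=v_{x\lambda},\xi_1,\dots$ be the $\tau i$-string through $v_{x\lambda}$. Put $a=Z(\xi_0,\eta_0)$ and $f=Z(\xi_0,\eta_1)$.

\begin{Lem}\label{block}
In a representation with this shape, the non-zero entries in the columns $\eta_l$ have row weight $\leq x\lambda$.
\end{Lem}
\begin{proof}
In case (U2) this is Lemma \ref{second}. In case (U1), choose $c_l>0$ such that $\zeta_l=\eta_0\otimes\eta_l-c_l\eta_1\otimes\eta_{l-1}$ is orthogonal to the Cartan component.

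Let $V_\kappa$ be another component of $V_\lambda\otimes V_\lambda$ with $\epsilon^{2\lambda-\kappa}Z_\kappa\neq0$. By Lemma \ref{adm}, $2\lambda-\kappa\in Q_L^+$. So $y(2\lambda-\kappa)$ lies in $Q^+$ and is not a multiple of $\alpha_i$. Hence $\wt\zeta_l\not\leq y\kappa$. It follows that $Z_1R_\tau Z_2\zeta_l=0$.

Take the row $\xi_0\otimes\xi$ with $\wt\xi\not\leq x\lambda$. By induction on $l$, this gives $aZ(\xi,\eta_l)=0$.
\end{proof}

\begin{Lem}\label{inj}
Suppose in addition that the shape results from the move $i$. Then $f$ is injective.
\end{Lem}
\begin{proof}
Put $e=Z(\xi_1,\eta_0)$ and $d=Z(\xi_1,\eta_1)$, with $e=d=0$ if the row string is trivial. The $p_k$ below are positive constants.

Evaluate \eqref{RE} in the row $\xi_0\otimes\tau\eta_1$ and the column $\eta_1\otimes\tau\xi_0$. By Lemma \ref{block}, this gives
\begin{equation}\label{R1}
p_1ff^*+p_2aa^*=p_3f^*f+p_4d^*a .
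\end{equation}
If the row string is trivial, we are done. Otherwise, the entry of $Z_1R_\tau Z_2\zeta_1$ in the row $\xi_1\otimes\xi_0$ is
\[
D=p_5ef-p_6da ,
\]
where $\zeta_1=\iota v_\kappa$ in case (U2).

In case (U1) we saw that $D=0$. In case (U2), $D=\epsilon_i\langle\xi_1\otimes\xi_0,R\iota Z_\kappa v_\kappa\rangle$. For weight reasons this vanishes unless $\theta\alpha_i=\alpha_i$, and then $D=\epsilon_ic_2a_\kappa$ by \eqref{wedge}. In that case the block of the shape is $\operatorname{diag}(\omega,-\omega)$, where $\omega$ is the phase of $a$. Comparing with $q=1$ shows that $D$ has phase $\omega^2$. So $\bar\omega^2D\geq0$ in all cases.

Let $fv=0$. Since $d$ commutes with $a$, we get $\langle v,d^*av\rangle=-p_6^{-1}\langle v,\bar\omega^2Dv\rangle\leq0$. Now \eqref{R1} gives $av=0$, so $v=0$.
\end{proof}

\begin{Prop}\label{lower}
Let $i$ be a move for a self-adjoint shape $S$, and let $S'$ be a resulting shape. If an irreducible representation $\sigma$ has shape $S'$, then there is an irreducible representation of shape $S$ with the same central $*$-character.
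\end{Prop}
\begin{proof}
Use the notation above for $S'=(J,x',y',u')$. Let $K$ be the quantum subgroup generated by $SU_q(2)_i$ and $T$. The C$^*$-algebra $C(K)$ is type I and has a faithful Haar state. Its irreducible representations are the $\chi_t$ and the $\mathbf s_i\otimes\chi_t$, for $t\in T$ \cite{LS91}.

Let $\mcB\subseteq B(\mcH_\sigma)\otimes C(K)$ be the norm closure of $(\sigma\otimes\id)\alpha(A)$. It carries a coaction of $K$, and $\sigma$ factors through it by means of the counit. Let $\mathcal I\subseteq\mcB$ be the closed ideal generated by $a$. We claim that the coaction induces an injective map
\begin{equation}\label{embed}
\mcB\to(\mcB/\mathcal I)\otimes C(K).
\end{equation}

Suppose not. Averaging a non-zero positive element of the kernel gives a non-zero positive invariant element $g\otimes1\in\mathcal I$. Here $g$ is a norm limit of images under $\sigma$ of $K$-invariant elements of $A$.

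Consider \eqref{braided} in $\sigma$, in the row $\xi_0$ and the columns $\eta_0,\eta_1$. By Proposition \ref{lead} and Lemma \ref{block}, only the terms of the $R$-matrices with weights in $\Z\alpha_i$ contribute. So $\varrho_1$ and $\varrho_2$ may be replaced by homomorphisms that factor through $K$. Hence $g$ commutes with $a$ and $f$.

By Lemma \ref{corner}(1), $g$ lies in the closure of $\sigma(A)|a|$. So $\|g1_{[0,r]}(|a|)\|\to0$ as $r\to0$. Choose $r_1>0$ such that the spectral subspace $\{g\geq r_1\}$ contains a vector $v\neq0$. The vectors $f^kv$ stay in this subspace, and are non-zero by Lemma \ref{inj}. But $|a|f=q^lf|a|$ with $l>0$, so $f^kv$ lies in the spectral subspace $\{|a|\leq q^{kl}\|a\|\}$. For large $k$ this is a contradiction, and the claim follows.

By \eqref{embed} and \cite[2.10.2]{Dix77}, $\sigma$ is contained in the restriction of an irreducible representation of $(\mcB/\mathcal I)\otimes C(K)$. As $C(K)$ is type I, this has the form $\pi\otimes\varrho$. Here $\pi$ is an irreducible representation of $A$ with $\pi(a)=0$, and it has the central $*$-character of $\sigma$. Since $\sigma(a)\neq0$, the representation $\varrho$ is not a character. After twisting $\sigma$ by some $\chi_t$, we thus have $\sigma\subseteq\alpha_i\pi$.

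Let $S_1=(J_1,x_1,y_1,u_1)$ be the shape of $\pi$, which is self-adjoint by Corollary \ref{sa}. Each of $\pi$ and $\sigma$ is weakly contained in the image of the other under the coaction of $K$. Hence $J_1=J$ and $y_1\rho_J\in\{y'\rho_J,s_iy'\rho_J\}$.

Suppose that $i$ is not a move for $S_1$. Then $y_1=y'$, and $i$ is upper for $S_1$. Applying Lemma \ref{block} to both $\pi$ and $\sigma$ gives $x_1\lambda\equiv x'\lambda$ modulo $\alpha_{\tau i}$. Both weights are at the top of their string, so they are equal. This contradicts $\pi(a)=0$.

So $i$ is a move for $S_1$, and by Proposition \ref{raise} it results in a $T$-conjugate of $S'$. If the move is not real, it follows that $S_1$ is $T$-conjugate to $S$. If it is real, then after $T$-conjugation $S_1$ and $S$ can differ only in $u(\varpi_i)$. The element $\alpha_i^\vee(z)\in T$ multiplies this phase by $z^2$ and fixes the other $u(\varpi_j)$. In either case some twist of $\pi$ by a character $\chi_t$ has shape $S$.
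\end{proof}

\section{Classification of irreducibles}\label{S6}

\begin{Theorem}\label{unique}
Factor representations with the same shape and the same central $*$-character are multiples of one irreducible representation.
\end{Theorem}
\begin{proof}
We use induction on the height of the shape. Let $\pi$ and $\pi'$ be two such representations.

If they have a big cell shape $u$, their highest weights $\Lambda,\Lambda'$ are adapted by Proposition \ref{deg}. They are $W_c$-conjugate by Proposition \ref{hw} and Lemma \ref{sep}. So they are equal, and Proposition \ref{hw} applies.

Otherwise choose a move $i$ by Lemma \ref{exists}, and apply $\alpha_i$, or $\alpha_i^+$ if the move is real. By Proposition \ref{raise}, $\pi$ and $\pi'$ become factor representations with a common shape of smaller height. By induction, the commutant of their direct sum is a type I factor. By Proposition \ref{raise} applied to $\pi\oplus\pi'$, so is $(\pi\oplus\pi')(A)'$.
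\end{proof}

For a self-adjoint shape $S$, let $\Spec(S)$ be the set of central $*$-characters of the irreducible representations of shape $S$.

\begin{Prop}\label{spec}
The set $\Spec(S)$ depends only on the signature of $S$. For a big cell shape $u$, it consists of the $s_{u,\Lambda}$ with $\Lambda$ $u$-adapted.
\end{Prop}
\begin{proof}
The set $\Spec(S)$ is unchanged under $T$-conjugation. By Propositions \ref{raise} and \ref{lower}, it is also unchanged under moves. By Corollary \ref{sa}, it therefore suffices to consider big cell shapes.

Let $u$ be a big cell shape, and let $i\in L$ with $\tau i=i$ and $\alpha_i\notin\Sigma_c$. The block of this shape on the $i$-string through $v_{\varpi_i}$ is $\operatorname{diag}(\omega,-\omega)$. Conjugate it to an antidiagonal matrix by an element of $SU(2)_i$. As at the end of the proof of Proposition \ref{raise}, we obtain a self-adjoint shape. It has $i$ as a real move, and the resulting shapes are $u$ and $s_i\cdot u$. The other simple reflections of $W_L^\tau$ fix $u$. So $\Spec(u)=\Spec(w\cdot u)$ for all $w\in W_L^\tau$.

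Two big cell shapes $u,u'$ of the same signature have the same set $J$ and the same traces $\Tr(\tau S_\lambda)=s_{u,0}(z_\lambda)$. By Lemma \ref{sep}, they are related by $W_L^\tau$ and $T$. This proves the first claim.

By Propositions \ref{hw} and \ref{deg}, every element of $\Spec(u)$ is some $s_{u,\Lambda}$ with $\Lambda$ adapted. Conversely, let $\Lambda$ be adapted. Proposition \ref{deg} gives an irreducible representation with central $*$-character $s_{u,\Lambda}$. Applying moves, we get $s_{u,\Lambda}\in\Spec(u')$ for some big cell shape $u'$ with the same set $J$. By Proposition \ref{hw} and Lemma \ref{sep}, $u'\in W_L^\tau\cdot u$. Hence $s_{u,\Lambda}\in\Spec(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Corollary \ref{sa}, every factor representation has a self-adjoint shape, and every signature of a self-adjoint shape contains a big cell shape. By Theorem \ref{unique}, a factor representation is a multiple of an irreducible representation determined by $(S,s)$. Proposition \ref{spec} identifies the pairs that occur. Finally, distinct $u$-adapted weights are not $W_c$-conjugate, so they give distinct central $*$-characters by Lemma \ref{sep}.
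\end{proof}

\begin{thebibliography}{DCMo24b}

\bibitem[DC13]{DC13} K. De Commer, \emph{Representation theory of quantized enveloping algebras with interpolating real structure}, SIGMA \textbf{9} (2013), 081.

\bibitem[DC20]{DC20} K. De Commer, \emph{Invariant quantum measure on $q$-deformed twisted adjoint orbits}, arXiv:2001.11734.

\bibitem[DCM20]{DCM20} K. De Commer and M. Matassa, \emph{Quantum flag manifolds, quantum symmetric spaces and their associated universal $K$-matrices}, Adv. Math. \textbf{366} (2020), 107029.

\bibitem[DCMo24a]{DCMo24a} K. De Commer and S. T. Moore, \emph{Representation theory of the reflection equation algebra I: A quantization of Sylvester's law of inertia}, arXiv:2404.03640.

\bibitem[DCMo24b]{DCMo24b} K. De Commer and S. T. Moore, \emph{Representation theory of the reflection equation algebra II: Theory of shapes}, arXiv:2407.03613.

\bibitem[Dix77]{Dix77} J. Dixmier, \emph{C$^*$-algebras}, North-Holland, 1977.

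\bibitem[EV02]{EV02} P. Etingof and A. Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. \textbf{167} (2002), 74--127.

\bibitem[Jos95]{Jos95} A. Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem[LS91]{LS91} S. Levendorskii and Y. Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. \textbf{139} (1991), 141--170.

\bibitem[Mo25]{Mo25} S. T. Moore, \emph{Representation theory of the reflection equation algebra III: Classification of irreducible representations}, arXiv:2506.16866.

\bibitem[NT12]{NT12} S. Neshveyev and L. Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. \textbf{312} (2012), 223--250.

\bibitem[RS90]{RS90} R. W. Richardson and T. A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990), 389--436.

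\bibitem[St68]{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[SD99]{SD99} J. V. Stokman and M. S. Dijkhuizen, \emph{Quantized flag manifolds and irreducible $*$-representations}, Comm. Math. Phys. \textbf{203} (1999), 297--324.

\bibitem[Vin95]{Vin95} E. B. Vinberg, \emph{On reductive algebraic semigroups}, Amer. Math. Soc. Transl. Ser. 2 \textbf{169} (1995), 145--182.

\bibitem[Vog84]{Vog84} D. A. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. \textbf{120} (1984), 141--187.

\end{thebibliography}

\end{document}
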